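\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{cthm}{Theorem}
\renewcommand{\thecthm}{\Alph{cthm}}

\newcommand{\opn}{\operatorname}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\FPD}{\opn{FPD}}
\newcommand{\FFD}{\opn{FFD}}
\newcommand{\FID}{\opn{FID}}
\newcommand{\Loc}{\opn{Loc}}
\newcommand{\Coloc}{\opn{Coloc}}
\newcommand{\injdim}{\opn{inj\,dim}}
\newcommand{\projdim}{\opn{proj\,dim}}
\newcommand{\flatdim}{\opn{flat\,dim}}

\title{Acyclic complexes of flat modules and finitistic dimensions}
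\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shaul proved that a noetherian ring with a dualizing complex has finite finitistic
dimension exactly when its bounded above acyclic complexes of injectives, or its
bounded below acyclic complexes of projectives, are null-homotopic, and that this
happens whenever the projectives cogenerate the derived category.
We give a short proof from textbook homological algebra, using neither DG-rings nor
the covariant Grothendieck duality. All the difficult implications pass through one
condition on complexes of flat modules.
An appendix shows that a one-sided noetherian hypothesis in the original statement
has to be placed on the other side.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Throughout, $A$ is an associative ring with unit. An $A$-module is a left module,
right modules are modules over $A^{\op}$, and differentials raise degrees.
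We write $\FPD(A)$, $\FFD(A)$ and $\FID(A)$ for the big finitistic dimensions of $A$,
the suprema of the finite values taken by the projective, flat and injective dimension
on all $A$-modules. For a class $\mathbf{S}$ of objects in the unbounded derived
category $\D(A)$, we denote by $\Loc(\mathbf{S})$ and $\Coloc(\mathbf{S})$ the
localizing and the colocalizing subcategory that it generates.

Rickard \cite{Rickard} discovered that a finite dimensional algebra has finite
finitistic dimension if its injective modules generate $\D(A)$.
Shaul \cite{ShDG,Sh} extended this to noetherian rings with a dualizing complex, and
found that over such rings finiteness is equivalent to the vanishing, up to homotopy,
of certain acyclic complexes. Our purpose is to give a simple proof of his main result
\cite[Theorem 5.1]{Sh}, which incorporates results of Nakamura and Thompson.

\begin{cthm}\label{main}
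Consider the following conditions on a ring $A$.
\begin{enumerate}
\item $\Loc(\opn{Inj}(A))=\D(A)$.
\item $\Coloc(\opn{Flat}(A^{\op}))=\D(A^{\op})$.
\item $\Coloc(\opn{Proj}(A^{\op}))=\D(A^{\op})$.
\item All bounded above acyclic complexes of injective $A^{\op}$-modules are null-homotopic.
\item All bounded below acyclic complexes of projective $A$-modules are null-homotopic.
\item $\FPD(A)<\infty$.
\item $\FFD(A)<\infty$.
\item $\FID(A^{\op})<\infty$.
\end{enumerate}
They are related as follows.
\begin{enumerate}
\item[a)] For every $A$, we have $(8)\Rightarrow(4)$, $(6)\Rightarrow(7)\Rightarrow(5)$
and $(3)\Rightarrow(2)$.
\item[b)] For left coherent $A$, we have $(1)\Rightarrow(2)$.
For right noetherian $A$, we have $(7)\Leftrightarrow(8)$.
\item[c)] For left and right noetherian $A$ with a dualizing complex, we have
\[
(1)\Rightarrow(2)\Leftrightarrow(3)\Rightarrow(4)\Leftrightarrow(5)
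\Leftrightarrow(6)\Leftrightarrow(7)\Leftrightarrow(8).
\]
\item[d)] There is a commutative noetherian ring, without a dualizing complex, which
satisfies $(1)$, $(2)$, $(4)$ and $(5)$, but none of $(6)$, $(7)$ and $(8)$.
\end{enumerate}
\end{cthm}

There is one difference from the statement in \cite{Sh}, where the second assertion of
b) is made for left noetherian rings. It is deduced there from a theorem of Matlis
\cite{Matlis}, which requires the ring to be noetherian on the side of the injective
modules. We show in the appendix that the assertion is false for left noetherian rings,
so the change is forced. It has no effect on the other parts.

The substance of the theorem is part c). Its proof in \cite{Sh}, the only one we know in
this generality, forms the trivial extension DG-ring $A\ltimes R$ by a dualizing complex
$R$. This DG-ring is Gorenstein, and bounds for the finitistic dimensions of such
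DG-rings yield a non-vanishing theorem over $A$. This is done once for projectives, in
\cite{ShDG}, and again for injectives, in \cite{Sh}. The proof also uses the covariant
Grothendieck duality of Iyengar and Krause \cite{IK}, Neeman's work on the homotopy
category of flat modules \cite{Neeman}, and J{\o}rgensen's theorem that flat modules
have finite projective dimension \cite{Jor}.

Our proof of c) quotes none of these results. It is organized around the condition
\begin{equation}\tag{$*$}\label{star}
\text{$R\otimes_A F$ is acyclic for every bounded below acyclic complex $F$ of flat $A$-modules.}
\end{equation}

\begin{cthm}\label{hub}
Let $A$ be a left and right noetherian ring with a dualizing complex $R$.
Each of $(2)$, $(4)$ and $(5)$ implies \eqref{star}, and \eqref{star} implies $(7)$.
\end{cthm}

This is proved in Theorems \ref{thm:ffd} and \ref{thm:star}, and the rest of c) is
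routine. The DG-rings are replaced by a count of degrees (Proposition \ref{prop:detect}).
Since products of flat modules are flat, a single construction serves for (2), (4) and (5)
at once. Since \eqref{star} concerns only cohomology, we need only quasi-isomorphisms,
and no equivalence of homotopy categories.

Several ingredients are borrowed. The comparison of a sum and a product of shifted
resolutions is Rickard's \cite[Theorem 4.3]{Rickard}. Testing it against a finitely
generated model of $R$, and using $R$ to produce an object orthogonal to the
cogenerators, follow \cite{ShDG,Sh}. The analogue of \eqref{star} for projectives appears
in \cite[Theorem 5.2]{Sh}, as a consequence of the main theorem.
Positselski \cite[Proposition 1.2]{Pos} used character modules to place complexes of flat
modules between (4) and (5). Kostas \cite[Section 2]{Kostas} recently reproved
$(4)\Rightarrow(6)$ for Artin algebras, by dualizing Rickard's complex and applying \cite{IK}.
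Proposition \ref{prop:unit} is a form of Foxby equivalence \cite{AF,CFH}, and
Corollary \ref{cor:flat} is J{\o}rgensen's theorem, with essentially his argument.
Parts a) and b) were already short, and we prove them as in \cite{Sh} and its appendix.
For d) we check Nagata's example directly.

\section{Preliminaries}

This section fixes notation and lists the standard facts that we use.
Each of them may also be applied to $A^{\op}$.

\subsection{Character modules and finitely presented modules}

For a module or complex $M$, put $M^+=\Hom_{\mathbb{Z}}(M,\mathbb{Q}/\mathbb{Z})$.
This functor is exact and faithful, and it takes sums to products.
The isomorphisms in (P2)--(P4) below are clear for $N=A$, and follow in general from a
finite presentation of $N$.

\begin{enumerate}
\item[(P1)] Adjunction gives $(N\otimes_A M)^+\cong\Hom_{A^{\op}}(N,M^+)$.
Hence $\injdim_{A^{\op}}(M^+)=\flatdim_A(M)$ for every $A$-module $M$.

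\item[(P2)] If $N$ is a finitely presented $A$-module, then
$M^+\otimes_A N\cong\Hom_A(N,M)^+$. For left coherent $A$ this gives
$\Tor_i^A(M^+,N)\cong\Ext^i_A(N,M)^+$, so $M^+$ is flat when $M$ is injective.
For left noetherian $A$ it gives $\flatdim_{A^{\op}}(M^+)=\injdim_A(M)$.

\item[(P3)] If $N$ is a finitely presented $A$-module, $B$ is a bimodule and $F$ is a flat
$A$-module, then $\Hom_A(N,B)\otimes_A F\cong\Hom_A(N,B\otimes_A F)$.
By Baer's criterion, if $A$ is left noetherian and $B$ is injective on the left,
then $B\otimes_A F$ is injective.

\item[(P4)] If $N$ is a finitely presented $A^{\op}$-module, then $N\otimes_A-$ commutes
with products. Hence, for right noetherian $A$, products of flat $A$-modules are flat.
\end{enumerate}

\subsection{Complexes}

We write $\ZZ^i(X)$ for the cocycles of degree $i$ of a complex $X$.
Besides the usual computation of derived functors by resolutions, we need two facts.

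\begin{enumerate}
\item[(P5)] A quasi-isomorphism between bounded complexes is preserved by tensoring with
any complex of flat modules, and by taking $\Hom$ into any complex of injective modules.
Indeed, these functors are exact, and the cone is a finite iterated extension of
null-homotopic complexes.

\item[(P6)] Over a left noetherian ring, a bounded complex $X$ with finitely generated
cohomology has a subcomplex $S$ of finitely generated modules such that $S\to X$ is a
quasi-isomorphism. Indeed, working downwards, let $S^i$ be generated by cocycles
representing finitely many generators of $\HH^i(X)$, together with preimages of finitely
many generators of $S^{i+1}\cap\partial(X^i)$.
\end{enumerate}

\subsection{Dualizing complexes}

Let $A$ be left and right noetherian. As in \cite{Sh}, a \textbf{dualizing complex} is a
bounded complex $R$ of $A$-$A$-bimodules such that, on each side, the terms of $R$ are
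injective and its cohomology is finitely generated, and such that the homothety maps
$A\to\Hom_A(R,R)$ and $A\to\Hom_{A^{\op}}(R,R)$ are quasi-isomorphisms.
The definition is left-right symmetric and invariant under shifts.

\subsection{Generation and cogeneration}

A full triangulated subcategory is localizing if it is closed under coproducts, and
colocalizing if it is closed under products. It is standard that $\Loc(A)=\D(A)$ and
$\Coloc(A^+)=\D(A^{\op})$. For the latter, note that $\Coloc(A^+)$ is closed under direct
summands and, by the Milnor sequence, under limits of towers of surjections. So it contains
the injective modules, then the bounded below complexes (by brutal truncation of injective
resolutions), and then all complexes (by smart truncation). The former is dual.

\section{Complexes of flat modules and dualizing complexes}

In this section and the next, $A$ is left and right noetherian, and $R$ is a dualizing
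complex, shifted so that it is concentrated in degrees $0,\dots,d$.
We first recover a complex of flat modules from its tensor product with $R$.

\begin{prop}\label{prop:unit}
Let $F$ be a complex of flat $A$-modules, and put $J=R\otimes_A F$.
Then $J$ is a complex of injective $A$-modules, $J^+$ is a complex of flat
$A^{\op}$-modules, and:
\begin{enumerate}
\item[(i)] the unit $\eta\colon F\to\Hom_A(R,J)$ is a quasi-isomorphism;
\item[(ii)] $J^+\otimes_A R\cong F^+$ in $\D(A^{\op})$.
\end{enumerate}
\end{prop}

\begin{proof}
The terms of $J$ are injective by (P3), so those of $J^+$ are flat by (P2).
Choose $S\subseteq R$ as in (P6), for the left module structure.

(i) By (P5), the restriction $\Hom_A(R,J)\to\Hom_A(S,J)$ is a quasi-isomorphism.
Its composite with $\eta$ is
\[
F=A\otimes_A F\longrightarrow\Hom_A(S,R)\otimes_A F\longrightarrow\Hom_A(S,R\otimes_A F).
\]
The first arrow is induced by $A\to\Hom_A(R,R)\to\Hom_A(S,R)$, a quasi-isomorphism of
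bounded complexes of right modules, so it is a quasi-isomorphism by (P5).
The second is an isomorphism by (P3), as $S$ and $R$ are bounded.

(ii) The evaluation map $J^+\otimes_A N\to\Hom_A(N,J)^+$ is natural in the bounded complex
$N$, and is an isomorphism for $N=S$ by (P2). By (P5) it is a quasi-isomorphism for $N=R$,
in which case it is right $A$-linear. Now compose it with $\eta^+$.
\end{proof}

\begin{cor}\label{cor:hom}
If $X$ is a bounded above complex of flat $A$-modules and $G$ is a flat $A$-module,
then for all $i$,
\[
\Hom_{\D(A)}(X,G[i])\cong\HH^i\Hom_A(R\otimes_A X,R\otimes_A G).
\]
\end{cor}

\begin{proof}
Let $P\to X$ be a bounded above projective resolution. Both $P$ and $X$ are bounded above
complexes of flat modules, so $R\otimes_A P\to R\otimes_A X$ is a quasi-isomorphism.
By Proposition \ref{prop:unit}, $R\otimes_A G$ is a bounded complex of injectives, and both
arrows below are quasi-isomorphisms:
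\begin{align*}
\Hom_A(P,G)&\longrightarrow\Hom_A\bigl(P,\Hom_A(R,R\otimes_A G)\bigr)\\
&\;\cong\;\Hom_A(R\otimes_A P,R\otimes_A G)
\longleftarrow\Hom_A(R\otimes_A X,R\otimes_A G).\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:flat}
Every flat module over $A$ or over $A^{\op}$ has projective dimension at most $d$.
\end{cor}

\begin{proof}
By symmetry it suffices to treat a flat $A$-module $X$. Its syzygies $\Omega^i$ in a
projective resolution are flat. The complex
$\Hom_A(R\otimes_A X,R\otimes_A\Omega^{d+1})$ is zero in degrees above $d$, so
Corollary \ref{cor:hom} gives
$\Ext^1_A(\Omega^d,\Omega^{d+1})\cong\Ext^{d+1}_A(X,\Omega^{d+1})=0$.
Thus the sequence defining $\Omega^{d+1}$ splits, and $\Omega^d$ is projective.
\end{proof}

\section{Acyclicity and the flat finitistic dimension}

We now prove Theorem \ref{hub}. The following count of degrees shows that $R$ detects a
finite flat dimension up to an error of at most $d$. It takes the place of
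\cite[Theorem 4.12]{ShDG} and \cite[Theorem 4.1]{Sh}, the two results for which DG-rings
were needed.

\begin{prop}\label{prop:detect}
Let $M\neq0$ be an $A$-module of finite flat dimension $a$, and let $F$ be a flat resolution
of $M$ of length $a$, shifted so that it occupies degrees $0,\dots,a$.
Then $\HH^i(R\otimes_A F)\neq0$ for some $0\le i\le d$.
\end{prop}

\begin{proof}
Suppose not. Then $J=R\otimes_A F$ is a bounded complex of injectives which starts in degree
$0$ and is exact in degrees $\le d$. Splitting off injective summands from the left, we see
that $J$ is homotopy equivalent to a bounded complex of injectives $I$ concentrated in degrees
$\ge d+1$. By (P2) and (P3), $E=I^+\otimes_A R$ is a bounded complex of injective
$A^{\op}$-modules, and it is concentrated in degrees $\le-(d+1)+d=-1$.
By Proposition \ref{prop:unit}(ii), $E\cong F^+\cong M^+[a]$ in $\D(A^{\op})$. Hence
\[
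\Ext^a_{A^{\op}}(N,M^+)\cong\HH^0\Hom_{A^{\op}}(N,E)=0
\]
for every $A^{\op}$-module $N$. But $\injdim_{A^{\op}}(M^+)=a$ by (P1), a contradiction.
\end{proof}

\begin{thm}\label{thm:ffd}
If \eqref{star} holds, then $\FFD(A)<\infty$.
\end{thm}

\begin{proof}
Otherwise there are modules $M_n$ of finite flat dimensions $0<a_1<a_2<\cdots$.
Let $F_n$ be a shifted flat resolution of $M_n$ as in Proposition \ref{prop:detect}, and
consider the inclusion
\[
\varphi\colon\bigoplus_n F_n\longrightarrow\prod_n F_n .
\]
In any given degree at most one $F_n$ has cohomology, so $\varphi$ is a quasi-isomorphism.
Its cone is therefore acyclic. It is also bounded below, and has flat terms by (P4).
So $R\otimes_A\varphi$ is a quasi-isomorphism, by \eqref{star}.

Choose $T\subseteq R$ as in (P6), for the right module structure. By (P5) we may replace $R$
by $T$ when computing the cohomology of a tensor product with a complex of flat modules.
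By (P4), $T\otimes_A-$ commutes with products as well as sums. Hence the inclusion
\[
\bigoplus_n\HH^i(R\otimes_A F_n)\longrightarrow\prod_n\HH^i(R\otimes_A F_n)
\]
is bijective for every $i$. This means that, for each $i$, we have $\HH^i(R\otimes_A F_n)=0$
for all large $n$. Applying this to $i=0,\dots,d$ contradicts Proposition \ref{prop:detect}.
\end{proof}

\begin{thm}\label{thm:star}
Each of the conditions $(2)$, $(4)$ and $(5)$ of Theorem \ref{main} implies \eqref{star}.
\end{thm}

\begin{proof}
Let $F$ be a bounded below acyclic complex of flat $A$-modules, and put $J=R\otimes_A F$.
We must show that $J$, or equivalently $J^+$, is acyclic.

Assume (2). By Proposition \ref{prop:unit}, $J^+$ is a bounded above complex of flat
$A^{\op}$-modules, and $J^+\otimes_A R$ is acyclic. If $G$ is a flat $A^{\op}$-module, then
$G\otimes_A R$ is a bounded complex of injectives, so Corollary \ref{cor:hom} for $A^{\op}$ gives
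\[
\Hom_{\D(A^{\op})}(J^+,G[i])\cong\HH^i\Hom_{A^{\op}}(J^+\otimes_A R,G\otimes_A R)=0
\]
for all $i$. The objects $Y$ with $\Hom_{\D(A^{\op})}(J^+,Y[i])=0$ for all $i$ form a
colocalizing subcategory. By (2) it contains $J^+$, so $J^+$ is acyclic.

Assume (4). By (P1), $F^+$ is a bounded above acyclic complex of injectives, so it is
null-homotopic. Hence so is $\Hom_{A^{\op}}(R,F^+)\cong J^+$.

Assume (5). By Corollary \ref{cor:flat}, there is an $m\geq 0$ with $\projdim_A(F^i)\le m$ for
all $i$. We argue by induction on $m$. If $m=0$, then $F$ is null-homotopic, and so is $J$.
If $m>0$, choose surjections $L^i\to F^i$ from free modules, with $L^i=0$ for $i\ll0$.
They define a surjection onto $F$ from the direct sum $C$ of the complexes
$L^i\xrightarrow{1}L^i$, placed in degrees $i$ and $i+1$. Its kernel $K$ is a bounded below
acyclic complex of flat modules of projective dimension at most $m-1$. As the $F^i$ are flat,
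\[
0\to R\otimes_A K\to R\otimes_A C\to J\to0
\]
is exact. The first complex is acyclic by induction and the second is null-homotopic,
so $J$ is acyclic.
\end{proof}

\section{Criteria for finite finitistic dimension}

In this section we prove Theorem \ref{main}. For rings without a dualizing complex we quote
two published results, both of which are also used in \cite{Sh}. They hold over any ring $A$,
and neither is needed for part c).

\begin{enumerate}
\item[(J)] If $\FPD(A)<\infty$, then every flat $A$-module has finite projective dimension
\cite[Proposition 6]{Jensen}.
\item[(N)] An acyclic complex of projective modules whose cocycle modules are flat is
null-homotopic \cite[Remark 2.15 and Theorem 8.6]{Neeman}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
a) Let $P$ be a bounded below acyclic complex of projectives. For all $i$ and all $s\ge0$, the
module $\ZZ^i(P)$ is an $s$-th syzygy of $\ZZ^{i+s}(P)$, which has finite projective dimension.
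Under (6) all $\ZZ^i(P)$ are therefore projective, so $P$ is null-homotopic.
Under (7) they are flat, and (N) applies. This proves $(6)\Rightarrow(5)$ and $(7)\Rightarrow(5)$.
Dually, under (8) the cocycle modules of a bounded above acyclic complex of injective
$A^{\op}$-modules are injective, which gives (4). Under (6), a module of finite flat dimension
has finite projective dimension by (J), so $\FFD(A)\le\FPD(A)$ and (7) holds.
Finally, $(3)\Rightarrow(2)$ because projective modules are flat.

\smallskip
b) Let $A$ be left coherent. The complexes $X$ with $X^+\in\Coloc(\opn{Flat}(A^{\op}))$ form a
localizing subcategory of $\D(A)$, which contains the injective modules by (P2).
Under (1) it contains $A$, and (2) follows since $\Coloc(A^+)=\D(A^{\op})$.
Next, (P1) gives $\FFD(A)\le\FID(A^{\op})$ for every ring. When $A$ is right noetherian,
(P2) for $A^{\op}$ gives the reverse inequality.

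\smallskip
c) We have $(1)\Rightarrow(2)$ by b). Corollary \ref{cor:flat} gives $(2)\Leftrightarrow(3)$.
It also gives $\FPD(A)\le\FFD(A)+d$, hence $(7)\Rightarrow(6)$.
By Theorems \ref{thm:ffd} and \ref{thm:star}, each of (2), (4) and (5) implies (7).
The implications $(7)\Rightarrow(6)\Rightarrow(5)$ and $(7)\Rightarrow(8)\Rightarrow(4)$
complete the proof.

\smallskip
d) Let $A$ be Nagata's ring \cite[Appendix A1, Example 1]{Nagata}, the localization of
$\mathbb{Q}[t_{n,j}\mid 1\le j\le n]$ at the complement of the union of the primes
$(t_{n,1},\dots,t_{n,n})$, $n\ge1$. It is a countable noetherian domain whose maximal ideals
$\mathfrak{m}_n$ are generated by these primes. The local ring $A_{\mathfrak{m}_n}$ is regular of
dimension $n$, and a nonzero element of $A$ lies in only finitely many $\mathfrak{m}_n$.
The module $A/\mathfrak{m}_n$ has projective, flat and injective dimension $n$, so (6), (7) and
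(8) fail. If $\mathfrak{a}\neq0$ is an ideal, then $A/\mathfrak{a}$ vanishes at all but finitely
many $\mathfrak{m}_n$. Localizing $\Ext$, we see that it has finite projective and finite
injective dimension.

If $I$ is an acyclic complex of injectives, then
$\Ext^1_A(A/\mathfrak{a},\ZZ^i(I))\cong\Ext^{1+s}_A(A/\mathfrak{a},\ZZ^{i-s}(I))=0$ for $s\gg0$.
So all $\ZZ^i(I)$ are injective, and (4) holds. Taking $I=P^+$, we see that an acyclic complex of
projectives $P$ has flat cocycle modules, so (5) holds by (N).

Let $Q$ be the fraction field of $A$, and let $s_j$ be the product of the first $j$ elements in
an enumeration of $A\setminus\{0\}$. Then $Q/A$ is the increasing union of the modules
$U_j=s_j^{-1}A/A\cong A/s_jA$, which have finite injective dimension. The telescope sequence
$0\to\bigoplus U_j\to\bigoplus U_j\to Q/A\to0$ shows that $Q/A\in\Loc(\opn{Inj}(A))$.
Since $Q$ is injective, also $A\in\Loc(\opn{Inj}(A))$. This gives (1), and then (2) by b).
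By c), $A$ has no dualizing complex.
\end{proof}

\appendix
\section{The side of the noetherian hypothesis}

This appendix is not used in the proof of Theorem \ref{main}. It shows that ``right noetherian''
cannot be replaced by ``left noetherian'' in part b). We rely on two classical results.

First, Jategaonkar \cite{Jat1,Jat2} constructed, for every ordinal $\lambda$, an increasing chain
$(A_\alpha)_{\alpha\le\lambda}$ of principal left ideal domains with the following properties.
The ring $A_0$ is a division ring, one takes unions at limit ordinals, and $A_{\alpha+1}$ is a
skew polynomial ring $A_\alpha[x_\alpha;\rho_\alpha]$, where $x_\alpha a=\rho_\alpha(a)x_\alpha$
for an embedding $\rho_\alpha\colon A_\alpha\to A_0$.

Second, for inverse systems of vector spaces over a field, $\varprojlim^i=0$ for $i>n+1$ on
directed sets of cofinality at most $\aleph_n$, while $\varprojlim^{n+1}\neq0$ on the ordinal
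$\omega_n$; see Mitchell \cite{Mitchell}.

\begin{prop}
Jategaonkar's ring $A=A_\lambda$, for $\lambda=\omega_\omega$, is left noetherian and satisfies
$\FFD(A)\le1$ and $\FID(A^{\op})=\infty$.
\end{prop}

\begin{proof}
A principal left ideal domain is left noetherian and left hereditary, so only the last claim
needs proof. Fix $n\geq 0$. We construct an $A^{\op}$-module of finite injective dimension
greater than $n$.

Let $k$ be the prime field of $A_0$, and let $\mathcal{C}$ be the category of inverse systems of
$k$-vector spaces indexed by $\omega_n$. Let $k_\gamma\in\mathcal{C}$ be equal to $k$, with
identity maps, at the indices $\alpha<\gamma$, and zero elsewhere. The $k_{\beta+1}$ with
$\beta<\omega_n$ are projective generators, and their subobjects have the form $k_\gamma$.
For every $D\in\mathcal{C}$ we have
$\Ext^i_{\mathcal{C}}(k_\gamma,D)=\varprojlim^i_{\alpha<\gamma}D_\alpha=0$ for $i>n+1$.
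So $D$ has finite injective dimension, by Baer's criterion. Choose $D$ with
$\varprojlim^{n+1}D\neq0$, and a finite injective resolution $D\to E$.

Let $V_\beta\neq0$ be the two-sided ideal of $A_{\beta+1}$ consisting of the polynomials in
$x_\beta$ without constant term. For $\alpha\le\gamma\le\lambda$ we have
\begin{equation}\label{eq:split}
A_\gamma=A_\alpha\oplus\bigoplus_{\alpha\le\beta<\gamma}V_\beta,
\end{equation}
and the second summand is a two-sided ideal of $A_\gamma$. Put $B=A_{\omega_n}$.
The nonzero ideals $X_\alpha=\bigoplus_{\alpha\le\beta<\omega_n}V_\beta$ of $B$, for
$\alpha<\omega_n$, form an inverse system $X$ of free left $B$-modules. As an object of
$\mathcal{C}$ it equals $\bigoplus_\beta V_\beta\otimes_k k_{\beta+1}$, so it is projective.
Together with the adjunction
\[
\Hom_{B^{\op}}\bigl(N,\Hom_{\mathcal{C}}(X,E)\bigr)\cong\Hom_{\mathcal{C}}(N\otimes_B X,E),
\]
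this shows that $\Hom_{\mathcal{C}}(X,E)$ is a finite injective resolution of the
$B^{\op}$-module $M=\Hom_{\mathcal{C}}(X,D)$. The division ring $Q$ of left fractions of $B$ is a
flat $B^{\op}$-module, and $Q\otimes_B X$ is the constant system with value $Q$.
Taking $N=Q$ gives
\[
\Ext^{n+1}_{B^{\op}}(Q,M)\cong\Hom_k\bigl(Q,\varprojlim\nolimits^{n+1}D\bigr)\neq0.
\]

Finally, regard $B^{\op}$-modules as $A^{\op}$-modules through the ring retraction $A\to B$ given
by \eqref{eq:split}. If $I$ is an injective $B^{\op}$-module, then
$\Ext^2_{A^{\op}}(-,I)\cong\Hom_{B^{\op}}(\Tor_2^A(-,B),I)=0$.
Hence $\injdim_{A^{\op}}(M)<\infty$. Since $Q$ is flat,
$\Ext^{n+1}_{A^{\op}}(Q\otimes_B A,M)\cong\Ext^{n+1}_{B^{\op}}(Q,M)\neq0$, so
$\injdim_{A^{\op}}(M)>n$.
\end{proof}

\end{document}
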